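\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dstr}{\delta_{str}}

\begin{document}

\title[A matrix proof of the pushout theorem for bordered LSFT]
{A Matrix Proof of the Pushout Theorem for Bordered Legendrian Rational Symplectic Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wlodek showed that cutting a simple Legendrian front along a vertical line exhibits its commutative rational SFT algebra as a pushout of bordered differential graded algebras. We give a short proof. On each vertical line, the left half-disks, the right half-disks and the string terms fill one square matrix $\Phi$, and the differential reads $d\Phi=\Phi^2$ up to a scalar matrix. All the algebras are presented by these matrices and relations between neighboring ones. The identity $d^2=0$, the chain map property and the pushout follow from this one presentation.
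\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a Legendrian knot in $\mathbb{R}^3$ with the contact form $dz-y\,dx$. Its Chekanov--Eliashberg differential graded algebra (DGA) \cite{Chekanov,egh} counts disks with one positive corner. Ng's Legendrian Rational Symplectic Field Theory (LSFT) \cite{ng} allows any number of positive corners, at the price of a correction from string topology. Its commutative version is a DGA $\A^{comm}_{SFT}(\Lambda)$.

Sivek \cite{sivek} proved a van Kampen theorem for the Chekanov--Eliashberg DGA of a front cut by a vertical line. Wlodek \cite{wlodek} extended it to LSFT, introducing the three bordered algebras and the four maps in the following statement.

\begin{Th}[Theorem 1.1 in \cite{wlodek}]\label{thm:intro}
Suppose that a vertical line $M$ divides a simple front of a Legendrian knot $\Lambda$ into halves $\Lambda^L$ and $\Lambda^R$. In the square
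\[\begin{tikzcd}
\A^M_{SFT}(M) \arrow[r,"\ell"] \arrow[d,"r"'] & \A^L_{SFT}(\Lambda^L) \arrow[d,"L"] \\
\A^R_{SFT}(\Lambda^R) \arrow[r,"R"] & \A^{comm}_{SFT}(\Lambda)
\end{tikzcd}\]
the four algebras are DGAs and the four maps are morphisms. The square is a pushout of commutative DGAs over $\Z_2$.
\end{Th}

The work lies in showing that $d^2=0$ and that the maps commute with $d$. In \cite{wlodek}, $d^2=0$ is deduced from a series of identities among the SFT bracket, the string differential and the Hamiltonian. They are established by computation for the middle algebra. For the side algebras they are established by pairing off configurations of disks and strings, the interior cases being taken from \cite{ng}. A further list of canceling configurations handles the maps.

Our proof uses none of these identities or cancellations, and it does not assume that $d^2=0$ on $\A^{comm}_{SFT}$. To a vertical line meeting $\Lambda$ in $n$ points we attach an $n\times n$ matrix $\Phi$. It has counts of left half-disks above the diagonal, counts of right half-disks below it, and string terms on it. The SFT and string differentials then combine into
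\[ d\Phi=\Phi^2+\kappa\mathbf{1}, \]
with $\kappa$ independent of the line, and this formula visibly gives $d^2\Phi=0$. Neighboring matrices differ by a gauge transformation at a crossing and by Gaussian elimination at a left cusp. We show that these relations, with boundary conditions at the right cusps and one normalization, present all four algebras. The maps become inclusions of generators, so they are automatically chain maps. The same argument proves the version for two-sided diagrams stated in \cite[\S5.8]{wlodek}.

The theorem and the objects in it are due to Wlodek and Ng, and the method has well-known triangular ancestors. The equation $d\Phi=\Phi^2$ for a strictly upper triangular matrix is Sivek's middle algebra \cite{sivek}, and such matrix formulas define the cellular DGA of Rutherford and Sullivan \cite{rs}. Bordered algebras of vertical strips and elementary tangles are used in \cite{nrssz,su}. Our crossing matrix is K\'alm\'an's path matrix \cite{kalman}. Complexes on vertical lines, related by changes of basis and by cancellation at cusps, form the Morse complex sequences of Pushkar, Henry and Rutherford \cite{hr}. What we add is that commutative LSFT results from replacing triangular matrices by full ones.

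Section~\ref{sec:defs} recalls the algebras and the maps. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:intro}, and Section~\ref{sec:example} illustrates it on the trefoil.

\section{LSFT and its bordered version}\label{sec:defs}

In this section we recall the definitions of \cite{ng,wlodek}, in a form that covers the four algebras at once. All algebras are commutative and unital over $\Z_2$.

\subsection{Resolutions and slices}

A front is \emph{simple} if its right cusps share one $x$-coordinate. We replace the front by its resolution \cite{ngres}, which serves as the Lagrangian projection and is again called $\Lambda$. Each left cusp becomes a smooth turn, called a \emph{cup}. Each right cusp becomes a crossing followed by a smooth turn, called a \emph{cap}. At a crossing $c$, the left and right quadrants are labeled $p_c$ and the top and bottom ones $q_c$. The knot is oriented and carries a marked point $*$.

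After a small planar isotopy, vertical lines $M_0,\dots,M_m$, ordered from left to right, cut the diagram into \emph{slices} as follows. The lines $M_0$ and $M_m$ miss $\Lambda$. The last slice consists of all the caps, with their tips on one vertical line; this is possible because the front is simple. Every other slice contains exactly one crossing, cup or marked point. We number the points of $\Lambda$ on each line from the top, so the caps join the points $2i-1$ and $2i$ of $M_{m-1}$.

The dividing line is $M=M_o$, where $0<o<m$, and $\bullet$ denotes its top point. In \cite{wlodek} the point $*$ lies just to the left of $\bullet$, but we will not need this.

\subsection{The algebras}

For $a\le o\le b$, let $T=\Lambda[a,b]$ be the part of $\Lambda$ between two vertical \emph{walls}, one slightly to the left of $M_a$ and one slightly to the right of $M_b$. The rest of the knot consists of \emph{outer arcs}, each joining two points of the same wall.

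\begin{Def}
$\A(T)$ is the polynomial algebra on the following generators, with $t^{\pm1}$ adjoined if $*\in T$:
\begin{itemize}
\item $p_c$ and $q_c$ for each crossing $c$ of $T$;
\item $\alpha^L_{ij}$ (resp.\ $\alpha^R_{ij}$) for all points $i<j$ on the left (resp.\ right) wall;
\item $\beta^L_{ij}$ (resp.\ $\beta^R_{ij}$) for each outer arc with ends $i<j$ on that wall.
\end{itemize}
\end{Def}

The algebras $\A^M_{SFT}$, $\A^L_{SFT}$, $\A^R_{SFT}$ and $\A^{comm}_{SFT}$ are those of $\Lambda[o,o]$, $\Lambda[0,o]$, $\Lambda[o,m]$ and $\Lambda[0,m]$, respectively.

Fix a Maslov potential $\mu$. This is an integer function on $\Lambda\smallsetminus *$ which drops by $1$ when the tip of a cup or cap is traversed counterclockwise, and is locally constant elsewhere. The degree $|q_c|$ is the potential of the descending strand at $c$ minus that of the ascending strand. The degree $|t|=-2\,rot(\Lambda)$ is the potential just before $*$ minus the potential just after it. Finally,
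\[ |p_c|=-1-|q_c|,\quad |\alpha^L_{ij}|=\mu(i)-\mu(j)-1,\quad |\alpha^R_{ij}|=\mu(j)-\mu(i)-1,\quad |\beta|=-1. \]

\subsection{String differential}

The \emph{weight} of a path in $\Lambda$ with ends in $T$ is a sum, with a term $p_cq_c$ for each passage through a crossing $c$ of $T$ and a term $\beta$ for each outer arc traversed. The whole knot passes each crossing twice, so its weight $\sigma$ is the sum of all the generators $\beta$. For $e\in T$ away from the crossings and $*$, let $\gamma(e)$ be the weight of the path from $\bullet$ to $e$ that avoids $*$. A path from $e$ to $e'$ that passes $\epsilon$ times through $*$ then has weight
\begin{equation}\label{eq:weight}
\gamma(e)+\gamma(e')+\epsilon\sigma .
\end{equation}

\begin{Def}
$\dstr$ is the derivation of $\A(T)$ given on generators by
\begin{align*}
\dstr(x)&=(\gamma(e)+\gamma(e'))\,x, & \dstr(t)&=\sigma t,\\
\dstr(\alpha_{ij})&=(\gamma(i)+\gamma(j))\,\alpha_{ij}+\sum_{i<l<j}\alpha_{il}\alpha_{lj}, & \dstr(\beta_{ij})&=\beta_{ij}^2 .
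\end{align*}
Here $x$ is $p_c$ or $q_c$, and $e,e'$ are points near $c$ on the two sides of either quadrant labeled $x$. The second line applies to each wall separately.
\end{Def}

\subsection{Hamiltonian and SFT differential}

An \emph{admissible disk} of $T$ is an orientation-preserving immersion $u$ of a polygon into the region between the walls, up to reparametrization. Its boundary lies on $T$ and the walls, and each corner covers a single quadrant. Its \emph{word} $\partial u$ is the product of the labels of its corners at crossings, a factor $\alpha^L_{ij}$ or $\alpha^R_{ij}$ for each side $[i,j]$ on a wall, and a factor $t^{\pm1}$ for each passage of the counterclockwise boundary through $*$, with sign given by the orientation of $\Lambda$. The \emph{Hamiltonian} is $h=\sum_u\partial u$. Lemma~\ref{lem:disks} will show that all our disk counts are finite.

The \emph{SFT bracket} is the symmetric biderivation of $\A(T)$ with
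\[ \{p_c,q_c\}=1,\qquad \{\alpha_{ij},\alpha_{jl}\}=\alpha_{il},\qquad
\{\alpha_{ij},\beta_{kl}\}=\bigl|\{i,j\}\cap\{k,l\}\bigr|\,\alpha_{ij}. \]
In the last two formulas the generators belong to the same wall. All other pairs of generators have bracket zero.

\begin{Def}
The differential of $\A(T)$ is the derivation $d=\{h,\cdot\}+\dstr$.
\end{Def}

\subsection{The maps}

Let $a\le s\le b$. A \emph{left} (resp.\ \emph{right}) \emph{half-disk} of $T$ on the segment $[i,j]\subset M_s$ is defined like an admissible disk, except that one distinguished side maps onto this segment. Near that side it lies to the left (resp.\ right) of $M_s$; elsewhere it may cross $M_s$. The distinguished side contributes nothing to the word. To \emph{count} disks or half-disks means to add up their words.

\begin{Def}\label{def:maps}
For $T=\Lambda[a,b]\subset T'=\Lambda[a',b']$, the algebra map $\A(T)\to\A(T')$ fixes $p_c$, $q_c$ and $t$, and sends
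\begin{itemize}
\item $\alpha^L_{ij}$ to the count of left half-disks of $T'$ on $[i,j]\subset M_a$;
\item $\alpha^R_{ij}$ to the count of right half-disks of $T'$ on $[i,j]\subset M_b$;
\item each $\beta$ to the weight of its arc, computed in $T'$.
\end{itemize}
The maps $\ell,r,L,R$ of Theorem~\ref{thm:intro} are instances of this map.
\end{Def}

\begin{Rem}
The wording above differs from that of \cite{wlodek} in three places.

(1) There, as in \cite{ng}, $\dstr$ is a sum of insertions into a broken closed string with left-turning corners. The $pq$- and $\beta$-insertions multiply the word of the string by the total weight of its paths in $\Lambda$. By \eqref{eq:weight}, this weight has one term $\gamma(e)+\gamma(e')$ for each corner or wall segment, and one term $\sigma$ for each passage through $*$. The $\alpha$-insertions replace an $\alpha_{ij}$ by $\alpha_{il}\alpha_{lj}$. So the sum of insertions is the derivation above.

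(2) There, disks are drawn in the front, and $p_c$ is added to $h$ for each right cusp. In the resolution of a simple front, both quadrants $q_c$ at a right cusp lie in the unbounded region, which no disk enters. Hence the only disk reaching beyond that crossing is the small loop, and it supplies the added term.

(3) There, the middle Hamiltonian is defined to be $\sum_{i<j}\alpha^L_{ij}\alpha^R_{ij}$. This is the count of the admissible disks of $\Lambda[o,o]$, which are rectangles.
\end{Rem}

\section{The van Kampen theorem for LSFT}\label{sec:proof}

In this section we prove the following. Theorem~\ref{thm:intro} is the case $a'=0$, $a=b=o$, $b'=m$. The general case is the theorem of \cite[\S5.8]{wlodek} for three adjacent parts of a simple front.

\begin{Th}\label{thm:main}
Each $(\A(T),d)$ is a DGA, and the maps of Definition~\ref{def:maps} are morphisms. For $a'\le a\le o\le b\le b'$ they form a pushout square
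\[\begin{tikzcd}
{\A(\Lambda[a,b])} \arrow[r] \arrow[d] & {\A(\Lambda[a',b])} \arrow[d] \\
{\A(\Lambda[a,b'])} \arrow[r] & {\A(\Lambda[a',b']).}
\end{tikzcd}\]
\end{Th}

We first define a DGA $\Q(T)$ by generators and relations, and then identify it with $\A(T)$.

\subsection{The matrix algebra}

Let $T=\Lambda[a,b]$. For $a\le s\le b$, let $\Phi_s$ be a square matrix of indeterminates, indexed by the points of $\Lambda\cap M_s$. Let $\PP(T)$ be the polynomial algebra on the entries of these matrices, the $q_c$ for the crossings of $T$, and a variable $\sigma$, with $t^{\pm1}$ adjoined if $*\in T$. When discussing one slice, we write $\Phi$ and $\Phi'$ for the matrices of its left and right lines.

To a slice where strands $k$ and $k+1$ cross, attach the matrix $B$ that differs from the identity only by the block
$\left(\begin{smallmatrix} q_c&1\\ 1&0\end{smallmatrix}\right)$
in rows and columns $k,k+1$. To a slice with $*$ on strand $k$, attach the matrix $B$ that differs from the identity only by $B_{kk}=\tau$. Here $\tau=t$ if $\Lambda$ is oriented to the right at $*$, and $\tau=t^{-1}$ otherwise.

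Put $\kappa=(\Phi_o^2)_{11}$. Define a derivation $D$ of $\PP(T)$, applied entrywise to matrices, by
\begin{equation}\label{eq:D}
D\Phi_s=\Phi_s^2+\kappa\mathbf{1},\qquad Dq_c=(\Phi B+B\Phi')_{kk},\qquad Dt=\sigma t,\qquad D\sigma=\sigma^2 .
\end{equation}

\begin{Def}
$\Q(T)=\PP(T)/\I$, where $\I$ is the ideal of the relation $(\Phi_o)_{11}=0$ and the following relations for the slices of $T$.

At a crossing or at the marked point,
\begin{equation}\label{R1}
DB=\Phi B+B\Phi'. \tag{R1}
\end{equation}

At a cup with ends $k,k+1$, label the other strands by their right ends, so that $\Phi$ has the indices different from $k,k+1$. The relations are
\begin{gather}
\Phi'_{k,k+1}=1,\qquad \Phi'_{i,k+1}=0,\qquad \Phi'_{kj}=0, \tag{R2a}\label{R2a}\\
\Phi'_{kk}=\Phi'_{k+1,k+1},\qquad
\Phi'_{ik}=\sum_{l>k+1}\Phi'_{il}\Phi'_{l,k+1},\qquad
\Phi'_{k+1,j}=\sum_{l<k}\Phi'_{kl}\Phi'_{lj} \tag{R2b}\label{R2b}
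\end{gather}
for $i<k$ and $j>k+1$, together with
\begin{equation}\label{R2c}
\Phi_{ij}=\Phi'_{ij}+\Phi'_{i,k+1}\Phi'_{kj}\qquad\text{for all } i,j\notin\{k,k+1\}. \tag{R2c}
\end{equation}

At the caps,
\begin{gather}
\Phi_{2i,2i-1}=1,\qquad\text{all other entries of $\Phi$ below the diagonal are $0$}, \tag{R3a}\label{R3a}\\
\Phi_{2i-1,2i-1}=\Phi_{2i,2i}. \tag{R3b}\label{R3b}
\end{gather}
\end{Def}

Set $|(\Phi_s)_{ij}|=\mu(i)-\mu(j)-1$ and $|\sigma|=-1$, and keep the degrees of $q_c$ and $t$. Then the relations are homogeneous and $D$ has degree $-1$.

It will help to have \eqref{R1} written out. At a crossing, its $(k,k)$ entry holds by the definition of $Dq_c$. With $q=q_c$ and $p=\Phi_{k+1,k}$, the other entries say that for $i,j\notin\{k,k+1\}$
\begin{equation}\label{eq:cross}
\begin{aligned}
\Phi'_{ij}&=\Phi_{ij}, &\qquad \Phi'_{k,k+1}&=p,\\
\Phi'_{i,k+1}&=\Phi_{ik}, & \Phi'_{ik}&=\Phi_{i,k+1}+q\Phi_{ik},\\
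\Phi'_{kj}&=\Phi_{k+1,j}, & \Phi'_{k+1,j}&=\Phi_{kj}+q\Phi_{k+1,j},\\
\Phi'_{kk}&=\Phi_{k+1,k+1}+pq, & \Phi'_{k+1,k+1}&=\Phi_{kk}+pq .
\end{aligned}
\end{equation}
At the marked point, \eqref{R1} says that for $i,j\ne k$
\begin{equation}\label{eq:mark}
\Phi'_{ij}=\Phi_{ij},\qquad \Phi'_{ik}=\tau\Phi_{ik},\qquad \Phi'_{kj}=\tau^{-1}\Phi_{kj},\qquad \Phi'_{kk}=\Phi_{kk}+\sigma .
\end{equation}

\subsection{$D$ is a differential}

\begin{Prop}\label{prop:D}
$D(\I)\subset\I$, and $D^2=0$ on $\Q(T)$.
\end{Prop}

\begin{proof}
In characteristic $2$ the map $D^2$ is a derivation, so it is enough to compute it on generators. Since $D\Phi_s$ commutes with $\Phi_s$, we have $D(\Phi_s^2)=0$. Hence $D\kappa=0$, and $D^2\Phi_s=0$ already in $\PP(T)$. Also $D^2\sigma=D^2t=0$ and $D(\Phi_o)_{11}=\kappa+\kappa=0$. It remains to treat the $q_c$ and the relations of the slices.

\emph{Crossings and the marked point.} Put $E=DB+\Phi B+B\Phi'$. By \eqref{eq:D},
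\[ DE=D^2B+\Phi E+E\Phi'\equiv D^2B \pmod{\I}. \]
At the marked point, $D^2B=0$. At a crossing, $D^2B$ vanishes outside the entry $(k,k)$, where it is $D^2q_c$, while $E_{kk}=0$ in $\PP(T)$. Thus all entries of $DE$ lie in $\I$, and so does $D^2q_c$.

\emph{Caps.} Modulo \eqref{R3a}, the matrix $\Phi$ is block upper triangular with $2\times2$ blocks. So is $\Phi^2$, and $(\Phi^2)_{2i,2i-1}=\Phi_{2i-1,2i-1}+\Phi_{2i,2i}$. Therefore the ideal of \eqref{R3a} and \eqref{R3b} is generated by the relations \eqref{R3a} and their images under $D$. It is preserved by $D$ because $D^2\Phi=0$.

\emph{Cups.} In the same way, modulo \eqref{R2a} the three relations \eqref{R2b} are the images under $D$ of the three relations \eqref{R2a}. So $D$ preserves the ideal they generate. For \eqref{R2c}, list the indices $k,k+1$ last and work modulo $\I$:
\[ \Phi'\equiv\begin{pmatrix}\Psi&v'&v\\ w&g&1\\ w'&y&g\end{pmatrix}. \]
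Then \eqref{R2c} reads $\Phi=\Psi+vw$. By \eqref{R2a} the column $v$ vanishes at indices less than $k$ and the row $w$ at indices greater than $k+1$, so $wv\equiv0$. Squaring $\Phi'$ gives
\[ D\Psi\equiv\Psi^2+v'w+vw'+\kappa\mathbf{1},\qquad Dv\equiv\Psi v+v'+gv,\qquad Dw\equiv w\Psi+w'+gw. \]
Consequently
\[ D(\Psi+vw)\equiv\Psi^2+\Psi vw+vw\Psi+\kappa\mathbf{1}\equiv(\Psi+vw)^2+\kappa\mathbf{1}\equiv D\Phi. \qedhere \]
\end{proof}

\subsection{Half-disks satisfy the relations}

Define an algebra map $\pi\colon\PP(T)\to\A(T)$ by sending $q_c,t,\sigma$ to the elements with the same names, and setting
\[ \pi\bigl((\Phi_s)_{ij}\bigr)=\begin{cases}
\text{the count of left half-disks on }[i,j]\subset M_s, & i<j,\\
\gamma(i), & i=j,\\
\text{the count of right half-disks on }[j,i]\subset M_s, & i>j.
\end{cases} \]

\begin{Lemma}\label{lem:disks}
$T$ has finitely many admissible disks and half-disks, and $\pi(\I)=0$.
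\end{Lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\fill[black!15] (0,1.4)--(1,0.9)--(0,0.4)--cycle;
\draw[thick] (0,2.2)--(2,2.2) (0,1.4)--(2,0.4) (0,0.4)--(2,1.4);
\draw[dashed] (0,0)--(0,2.6) (2,0)--(2,2.6);
\node at (0.35,0.9) {$p$};
\end{scope}
\begin{scope}[xshift=3.8cm]
\fill[black!15] (0,2.2)--(0,1.4)--(1,0.9)--(2,1.4)--(2,2.2)--cycle;
\draw[thick] (0,2.2)--(2,2.2) (0,1.4)--(2,0.4) (0,0.4)--(2,1.4);
\draw[dashed] (0,0)--(0,2.6) (2,0)--(2,2.6);
\node at (1,1.3) {$q$};
\end{scope}
\begin{scope}[xshift=7.6cm]
\fill[black!15] (0,2.2)--(0,0.4)--(2,0.4)--(2,0.9)
 arc[start angle=270,end angle=90,x radius=1,y radius=0.4]--(2,2.2)--cycle;
\draw[thick] (0,2.2)--(2,2.2) (0,0.4)--(2,0.4)
 (2,0.9) arc[start angle=270,end angle=90,x radius=1,y radius=0.4];
\draw[dashed] (0,0)--(0,2.6) (2,0)--(2,2.6);
\node[right] at (2,2.2) {$i$}; \node[right] at (2,1.7) {$k$};
\node[right] at (2,0.9) {$k+1$}; \node[right] at (2,0.4) {$j$};
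\end{scope}
\end{tikzpicture}
\caption{An end, a band with a corner, and a fork.}\label{fig:pieces}
\end{figure}

\begin{proof}
\emph{Pieces.} Let $u$ be an admissible disk or a half-disk. A component of the preimage of a vertical line embeds locally in that line, so it is a point or an arc mapped injectively. Cut $u$ along the arcs over $M_a,\dots,M_b$. The resulting \emph{pieces} between a wall and its adjacent line are rectangles. In a slice, let $V$ be the vertical line through the crossing, the marked point or the tips. Off $V$ the strands are disjoint and nowhere vertical. So a piece in the slice is a thickening of one component $J$ of $u^{-1}(V)$, determined by its germ along $J$. This leaves three kinds of piece (Figure~\ref{fig:pieces}).
\begin{itemize}
\item An \emph{end}: $J$ is a point. The piece is a quadrant $p$ or the inside of a cup or cap, and has one vertical side.
\item A \emph{band}: $J$ is an arc meeting the boundary of $u$ only at its endpoints. The piece has one left and one right side. Its upper and lower edges follow strands, except that one of them may turn at a corner $q$.
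\item A \emph{fork}: $J$ is an arc whose interior touches the boundary of $u$ at the tip of a cup. The piece has left side $[i,j]$ and right sides $[i,k]$, $[k+1,j]$, where $i<k$ and $j>k+1$.
\end{itemize}
An arc $J$ has its endpoints on strands that cross $V$. The last slice has no such strands, so it contains only ends.

Every cut separates the disk. Hence a half-disk is the same as a piece containing the distinguished side, with an arbitrary half-disk glued to each of its other sides on the lines $M_s$. Words multiply under this gluing.

\emph{Finiteness.} No piece has two left sides, so right half-disks on $M_{s-1}$ are built from right half-disks on $M_s$ alone. They are finite in number by descending induction on $s$. Left half-disks on $M_s$ are built from left half-disks on $M_{s-1}$ and right half-disks on $M_s$, so ascending induction applies to them. Finally, an admissible disk is a piece with half-disks attached.

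\emph{Relations.} We omit $\pi$ from the notation. At a crossing, the two ends give $\Phi_{k+1,k}=\Phi'_{k,k+1}=p_c$. The bands with an edge on a crossing strand, written as left side $\to$ right side, are
\begin{gather*}
[i,k]\to[i,k+1],\qquad [i,k+1]\to[i,k],\qquad [i,k]\xrightarrow{\,q\,}[i,k],\\
[k,j]\to[k+1,j],\qquad [k+1,j]\to[k,j],\qquad [k+1,j]\xrightarrow{\,q\,}[k+1,j],
\end{gather*}
where $i<k$ and $j>k+1$. The other bands have equal sides and word $1$. Gluing left half-disks to the bands gives the remaining equations \eqref{eq:cross} above the diagonal. Gluing right half-disks gives those below it, solved for $\Phi$.

At the marked point, a band has word $\tau$ if $*$ is on its lower edge, $\tau^{-1}$ if $*$ is on its upper edge, and $1$ otherwise. This gives \eqref{eq:mark} off the diagonal.

At a cup, let $i<k$ and $j>k+1$. The only piece with a side $[k,k+1]$ is the end, and no piece has a side $[i,k+1]$ or $[k,j]$. This is \eqref{R2a}. Bands show that the entries of $\Phi$ above the diagonal equal the corresponding entries of $\Phi'$. The sides $[i,k]$ and $[k+1,j]$ occur only on forks, which gives the two sums in \eqref{R2b}. A right half-disk on the left line begins with a band or a fork, and these give the two terms of \eqref{R2c} below the diagonal. Wherever there is no fork, and in particular on and above the diagonal, the product in \eqref{R2c} vanishes by \eqref{R2a}.

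At the caps, the ends give \eqref{R3a}. What is left are the relations between diagonal entries. They say that $\gamma(\bullet)=0$, and that $\gamma$ changes by $p_cq_c$ through a crossing, by $\sigma$ through $*$, and nowhere else in $T$. This holds by \eqref{eq:weight}.
\end{proof}

\subsection{Comparison of the two algebras}

\begin{Prop}\label{prop:iso}
$\pi$ induces an isomorphism of graded algebras $\Q(T)\to\A(T)$ which carries $D$ to $d$.
\end{Prop}

\begin{proof}
\emph{The algebras.} Define a graded algebra map $\iota\colon\A(T)\to\Q(T)$ that fixes $q_c$ and $t$, sends $p_c$ to the entry $\Phi_{k+1,k}$ of its slice, and satisfies
\begin{align*}
\iota(\alpha^L_{ij})&=(\Phi_a)_{ij}, & \iota(\beta^L_{ij})&=(\Phi_a)_{ii}+(\Phi_a)_{jj}+\epsilon\sigma,\\
\iota(\alpha^R_{ij})&=(\Phi_b)_{ji}, & \iota(\beta^R_{ij})&=(\Phi_b)_{ii}+(\Phi_b)_{jj}+\epsilon\sigma.
\end{align*}
Here $\epsilon=1$ if the outer arc contains $*$, and $\epsilon=0$ otherwise. Left half-disks on $M_a$ and right half-disks on $M_b$ are just rectangles. Together with \eqref{eq:weight}, this gives $\pi\iota=\mathrm{id}$. So it suffices to show that the image $S$ of $\iota$ contains all generators of $\Q(T)$. We make three passes.
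\begin{enumerate}
\item \emph{From right to left.} The entries of $\Phi_b$ below the diagonal lie in $S$. In each slice, the relations express the entries of $\Phi$ below the diagonal through those of $\Phi'$ and $p,q,t^{\pm1}$. So $S$ contains all entries below the diagonals.
\item \emph{From left to right.} The entries of $\Phi_a$ above the diagonal lie in $S$. In each slice, the relations express the entries of $\Phi'$ above the diagonal through those of $\Phi$, entries below the diagonal, and $p,q,t^{\pm1}$. So $S$ contains all entries above the diagonals.
\item \emph{Along the knot.} The diagonal entry at $\bullet$ is $0$. The diagonal entries at consecutive points of $\Lambda\smallsetminus *$ differ by $0$, $\iota(p_cq_c)$ or $\iota(\beta)$. As $\Lambda\smallsetminus *$ is connected, they all lie in $S$. Finally $\sigma\in S$, by \eqref{eq:mark} if $*\in T$, and by the formula for $\iota(\beta)$ with $\epsilon=1$ if not.
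\end{enumerate}

\emph{The differentials.} Identify the two algebras. We compare the derivations $d$ and $D$ on the generators of $\A(T)$. Both send $t$ to $\sigma t$.

If $x$ is one of $p_c,q_c,\alpha_{ij}$, then $\partial h/\partial x$ counts disks with one marked occurrence of $x$, which is omitted from the word. (Distinct marks give distinct marked disks: a reparametrization preserving $u$ has a fixed point, and is then the identity because $u$ is locally injective.) A marked disk consists of the piece containing the mark, with arbitrary half-disks attached. At a crossing this gives, using \eqref{eq:cross},
\begin{align*}
\frac{\partial h}{\partial p}&=\Phi_{k,k+1}+\Phi'_{k+1,k},\\
\frac{\partial h}{\partial q}&=\sum_{i<k}\Phi_{ik}\Phi'_{ki}+\sum_{j>k+1}\Phi_{k+1,j}\Phi'_{j,k+1}
=\sum_{l\ne k,k+1}\Phi_{k+1,l}\Phi_{lk}.
\end{align*}
Computing $\dstr$ with the top and left quadrants, we obtain
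\begin{align*}
dq&=\partial h/\partial p+(\Phi_{kk}+\Phi'_{kk})\,q=(\Phi B+B\Phi')_{kk}=Dq,\\
dp&=\partial h/\partial q+(\Phi_{kk}+\Phi_{k+1,k+1})\,p=(\Phi^2)_{k+1,k}=Dp.
\end{align*}

For the left wall let $X=\Phi_a$, and for the right wall let $X$ be the transpose of $\Phi_b$. In both cases $DX=X^2+\kappa\mathbf{1}$, and for $i<j$ we have $\alpha_{ij}=X_{ij}$ and $\partial h/\partial\alpha_{ij}=X_{ji}$. The definitions of the bracket and of $\dstr$ give
\begin{align*}
\{h,\alpha_{ij}\}&=\sum_{l<i}X_{il}X_{lj}+\sum_{l>j}X_{il}X_{lj}, &
\dstr(\alpha_{ij})&=\sum_{i\le l\le j}X_{il}X_{lj},\\
\{h,\beta_{ij}\}&=\sum_{l\ne i}X_{il}X_{li}+\sum_{l\ne j}X_{jl}X_{lj}, &
\dstr(\beta_{ij})&=X_{ii}^2+X_{jj}^2+\epsilon\sigma^2 .
\end{align*}
Adding across each line,
\[ d\alpha_{ij}=(X^2)_{ij}=D\alpha_{ij},\qquad
d\beta_{ij}=(X^2)_{ii}+(X^2)_{jj}+\epsilon\sigma^2=D\beta_{ij}. \qedhere \]
\end{proof}

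\subsection{Morphisms and pushout}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:D} and~\ref{prop:iso}, $(\A(T),d)$ is a DGA isomorphic to $(\Q(T),D)$.

If $T\subset T'$, every generator and relation of $\Q(T)$ is one of $\Q(T')$, and $D$ is given by the same formulas. So the inclusion of generators is a morphism $\Q(T)\to\Q(T')$. Precompose it with $\iota$ for $T$, and follow it by $\pi$ for $T'$. The result fixes $p_c,q_c,t$ and sends each $\alpha$ to its count of half-disks in $T'$. By \eqref{eq:weight}, it sends each $\beta$ to the weight of its arc in $T'$. It is therefore the map of Definition~\ref{def:maps}. This shows that those maps are morphisms and that the square commutes.

The generating set of $\Q(\Lambda[a',b'])$ is the union of those of $\Q(\Lambda[a',b])$ and $\Q(\Lambda[a,b'])$, and these two sets meet in that of $\Q(\Lambda[a,b])$. Its set of relations is likewise the union. Suppose we are given morphisms from $\Q(\Lambda[a',b])$ and $\Q(\Lambda[a,b'])$ to a commutative DGA $K$ that agree on $\Q(\Lambda[a,b])$. They assign one value in $K$ to each generator of $\Q(\Lambda[a',b'])$, and these values satisfy all the relations. So both factor through a unique algebra map $\Q(\Lambda[a',b'])\to K$. It preserves degrees and commutes with the differentials, because it does so on each generator.
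\end{proof}

\section{Example}\label{sec:example}

Consider the trefoil of \cite[\S6]{wlodek}. Its front has two left cusps, then three crossings of the middle strands, then two right cusps. The line $M$ follows the first crossing, whose generators are $p_0,q_0$. The point $*$ is just to the left of $\bullet$, where the knot is oriented to the left. In $\A^L_{SFT}$, dropping the superscript $R$,
\[ \Phi_o=\begin{pmatrix}
0 & tq_0 & t & 0\\
\alpha_{12} & \beta_{12} & p_0 & 1\\
\alpha_{13} & \alpha_{23} & \beta_{12}+p_0q_0+\beta_{34} & q_0\\
\alpha_{14} & \alpha_{24} & \alpha_{34} & \beta_{12}+p_0q_0
\end{pmatrix},\qquad \kappa=tq_0\alpha_{12}+t\alpha_{13}. \]
The entries above the diagonal are the elements $\ell(\alpha^L_{ij})$. The equation $d\Phi_o=\Phi_o^2+\kappa\mathbf{1}$ contains the whole differential of $\A^L_{SFT}$. For instance, its entries $(2,3)$, $(3,4)$, $(2,1)$ and $(2,2)$ are
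\begin{align*}
dp_0&=t\alpha_{12}+\alpha_{34}+(p_0q_0+\beta_{34})p_0, & dq_0&=\alpha_{23}+\beta_{34}q_0,\\
d\alpha_{12}&=\beta_{12}\alpha_{12}+p_0\alpha_{13}+\alpha_{14}, &
d\beta_{12}&=\beta_{12}^2+t\alpha_{13}+p_0\alpha_{23}+\alpha_{24},
\end{align*}
in agreement with the table in \cite[\S6]{wlodek}. The entry $(1,3)$ gives $dt=(\beta_{12}+\beta_{34})t$, where that table has $0$. This appears to be a misprint in the table: the definition by $\beta$-insertions in \cite[\S5.3]{wlodek} gives our value, and $\ell(\alpha^L_{13})=t$ forces it if $\ell$ is to be a chain map.

\end{document}
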